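\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[authoryear]{natbib}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\renewcommand{\paragraph}[1]{\vspace*{0.1in}\noindent\textbf{#1}}

\title{The Topology of Spaces of Discrete Connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A discrete connection whose curvature stays below a small threshold $\eps$ determines a principal bundle. We ask whether this bundle is the only obstruction to deforming one such connection into another. For a four-dimensional periodic lattice of side $L$, and a simple, simply connected structure group, we prove that it is, provided the threshold is relaxed by a factor which tends to $1$ as $\eps\to0$ and $L^2\eps\to\infty$. In the same asymptotically exact sense, the discrete connections modulo gauge transformations have all the homotopy groups of the space of continuous connections modulo gauge transformations. The range of topological charges is determined, and an example for $\SU(2)$ shows that the relaxation cannot be omitted. The main tool is a nonlinear substitute for convex combinations of connections, which increases the curvature by an arbitrarily small amount.
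\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

A discretization of a geometric theory ought to retain its global features, and it ought not to create new ones. In the theory of connections, the global features are the topological types of principal bundles, and the topology of the space of connections modulo gauge transformations.

In the discrete theory of \cite{LeMaWe2005}, a connection compares the fibers over nearby points by means of a group element. When the base is a cell complex, the curvature is the product of these elements around a two-dimensional cell. The same objects are the fields of lattice gauge theory. If the curvature is unrestricted, then the discrete connections form a product of copies of the group, and all bundle types are merged. The global theory therefore concerns connections with small curvature. We begin with three settings in which the topology of this space has come up.

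\paragraph{Topological Sectors.}
\cite{Lu1982} and \cite{PhSt1986} showed that a discrete connection with small curvature determines a bundle. In four dimensions, it thereby acquires an integer charge, which is constant along deformations. For the group $U(1)$, \cite{Lu1999a} described the whole space: each bundle type contributes a torus times a convex set. This relies on the linearity of abelian curvature. For non-abelian groups, \cite{Ad2002} detected noncontractible spheres on fine lattices. We know of no earlier result that determines the connected components. A simulation that moves continuously, and keeps the curvature small, explores only one of them.

\paragraph{Geometric Phases and Chiral Fermions.}
The fermion measure of a chiral lattice gauge theory is a section of a line bundle over the discrete connections with small curvature. \cite{Lu1999b} showed that it is determined by a local current, up to one phase on each component, and that the global obstructions are geometric phases around noncontractible loops. Measures for non-abelian groups have recently been constructed by \cite{Cr2026}, \cite{Wi2026}, and \cite{Yu2026}. It is natural to ask whether the components and loops are those of the continuous theory.

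\paragraph{Quantitative Topology.}
\cite{Gr1999} asked how much the Lipschitz constant of a map must grow during a homotopy. For targets that are rationally products of Eilenberg--MacLane spaces, as classifying spaces are, a constant factor suffices. This is due to \cite{ChDoMaWe2018}; see also \cite{Ma2019}, and, for families of maps, \cite{BlMaWe2025}. We use their method. An unspecified factor, however, says little about a space that is defined by a given threshold, and our main task is to reduce the factor to $1+o(1)$.

\paragraph{Main Results.}
Let $G$ be a compact connected Lie group, and let $|\cdot|$ be any $\operatorname{Ad}$-invariant norm on its Lie algebra $\mathfrak g$. Let $\Gamma=(\ZZ/L\ZZ)^n$ be the periodic cubic lattice in the torus $T_L=\RR^n/L\ZZ^n$.

\begin{definition}
A \textbf{discrete connection} $U$ assigns an element of $G$ to each oriented edge of $\Gamma$, and the inverse element to the opposite edge. It is \textbf{$\eps$-admissible} if the product around each elementary square has the form $\exp X$, with $|X|<\eps$.
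\end{definition}

Let $\cU_\eps$ be the space of $\eps$-admissible discrete connections. The gauge group $G^\Gamma$ acts on it, and $\cB_\eps$ denotes the homotopy quotient. Its continuous counterpart, taken over all bundles, is $\Map(T_L,BG)$ (see \cite{AtBo1983}). For small $\eps$, the interpolation in \S\ref{sec:discrete} gives a map
\[ c:\cB_\eps\rightarrow\Map(T_L,BG). \]

We refer to the case in which $n=4$, and $G$ is simple and simply connected, as the {\bfi instanton case}. Bundles are then classified by their {\bfi charge},
\[ Q=\frac1{8\pi^2}\int\langle F\wedge F\rangle\in\ZZ, \]
for a suitably normalized invariant inner product. We set
\[ \varrho=\frac{3}{4\pi^2}\max_{|X|\le1}\langle X,X\rangle. \]
For $\SU(N)$ with the operator norm, admissibility is L\"uscher's condition, and $\varrho=3\lfloor N/2\rfloor/2\pi^2$.

\begin{theorem}\label{thm:main}
Consider the instanton case. For every $\eta\in(0,1)$ and $k\ge0$, there are $\eps_0,\Lambda_0>0$ such that the following statements hold whenever $\eps\le\eps_0$ and $L^2\eps\ge\Lambda_0^2$, with $\eps'=(1+\eta)\eps$.
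\begin{enumerate}
\item Two elements of $\cU_\eps$ are joined by a path in $\cU_{\eps'}$ if and only if they have the same charge.
\item For $0\le j\le k$, a map $S^j\to\cB_\eps$ is null-homotopic in $\cB_{\eps'}$ if and only if its composition with $c$ is null-homotopic.
\item For $1\le j\le k$ and $U\in\cU_\eps$, the map $c$ sends $\pi_j(\cB_{\eps'},U)$ onto $\pi_j(\Map(T_L,BG),c(U))$.
\item Every charge that occurs in $\cU_\eps$ satisfies $|Q|\le(1+\eta)\varrho\,\eps^2L^4$, and every integer with $|Q|\le(1-\eta)\varrho\,\eps^2L^4$ occurs.
\end{enumerate}
For arbitrary $n$ and $G$, statements (2) and (3) hold with $\eps'=K\eps$, where $K$ depends only on $n$, $k$, $G$ and the norm.
\end{theorem}

In particular, one may fix $\eps$ and let the volume tend to infinity, and the statements are uniform over all charges. They become false if $\eta=0$.

\begin{theorem}\label{thm:example}
Let $n=4$ and $G=\SU(2)$, with the operator norm. For every integer $m\ge1$, there are $\eta_m>0$ and $L_m$ with the following property. If $L\ge L_m$ and $2\pi m<L^2\eps<(1+\eta_m)2\pi m$, then the elements of $\cU_\eps$ of charge $6m^2$ form at least four connected components.
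\end{theorem}

Theorem~\ref{thm:main} is deduced from a statement about continuous connections. Given a principal bundle $P$ over $T_\Lambda=\RR^n/\Lambda\ZZ^n$, put
\[ \|F_A\|=\max_{\mu<\nu}\,\sup_x|F_{\mu\nu}(x)|,\qquad \cX_K(P)=\{A\mid\|F_A\|\le K\}, \]
where the connections $A$ are smooth, and carry the $C^\infty$ topology.

\begin{theorem}\label{thm:cont}
Consider the instanton case. For every $\eta\in(0,1)$ and $k\ge0$, there is $\Lambda_0$ such that, for all $\Lambda\ge\Lambda_0$, all $P$, and all $0\le j\le k$, every map $S^j\to\cX_1(P)$ extends to a map $D^{j+1}\to\cX_{1+\eta}(P)$. For arbitrary $n$ and $G$, the same holds with $1+\eta$ replaced by a constant $K$ that is independent of $\Lambda$ and $P$.
\end{theorem}

The proof has three steps. We first fill the sphere by connections with bounded curvature, while controlling how their charge is distributed. We then show that each of them lies at a bounded distance from a connection with curvature at most $1+\eta$. Finally, we join these nearby connections by the construction of \S\ref{sec:combine}, which loses almost nothing.

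\section{Connections and Classifying Maps}\label{sec:maps}

In this section, we relate connections with bounded curvature to Lipschitz maps into a classifying space. We write $T=T_\Lambda$, assume that $\Lambda\ge4$, and divide $T$ into $\lfloor\Lambda\rfloor^n$ equal cubes, which we call the {\bfi grid}. Constants never depend on $\Lambda$ or on the bundle.

The distance between two connections on $P$ is the supremum norm $\|A-B\|$. The curvature of a convex combination is
\begin{equation}\label{eq:convex}
F_{\sum\tau_iB_i}=\sum_i\tau_iF_{B_i}-\sum_{i<l}\tau_i\tau_l\,(B_i-B_l)\wedge(B_i-B_l).
\end{equation}

\paragraph{The Classifying Space.}
Fix $k$, put $d=n+k+1$, and embed $G$ in $U(N)$. Let $E$ be the manifold of isometric linear maps $\CC^N\to\CC^M$, where $M\ge3^nN$ is so large that $E$ is $(d+2)$-connected. Fix a metric on the closed manifold $Y=E/G$, and a connection $\omega$ on $E\to Y$. Let $\Omega_1,\dots,\Omega_r$ be the Chern--Weil forms of $\omega$ for a set of free homogeneous generators of the invariant polynomials.

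The space $Y$ is simply connected. We use the following standard consequence of the fact that $H^*(BG;\RR)$ is a polynomial ring. For $j\le d$, integration of the $r_j$ forms $\Omega_i$ of degree $j$ gives a homomorphism
\begin{equation}\label{eq:periods}
\pi_j(Y)\rightarrow\RR^{r_j}
\end{equation}
whose kernel is finite, and whose image is a lattice of full rank.

\subsection{Classifying Maps from Connections}

\begin{lemma}\label{lem:classify}
For every $K$ there is $C$ such that each $A\in\cX_K(P)$ determines a smooth equivariant map $\phi_A:P\to E$, depending continuously on $A$, for which the induced map $T\to Y$ is $C$-Lipschitz and $\|\phi_A^*\omega-A\|\le C$.
\end{lemma}
\begin{proof}
Choose functions $\chi_v$ with bounded derivatives and $\sum\chi_v^2=1$, where $\chi_v$ is supported in the open star of the grid vertex $v$. Color the vertices with $3^n$ colors, so that stars of the same color are disjoint. Fix a point of $P$ over each $v$, and extend it to a section $\sigma_v$ over the star by radial parallel transport. The connection form in this gauge is bounded by a multiple of $K$.

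Write $p=\sigma_v\,g_v(p)$. Let $\phi_A(p)$ have one $N\times N$ block for each color, equal to $\sum\chi_v\,g_v(p)$ summed over that color, and let its other entries be zero. This is an equivariant map to $E$. Its derivative along $A$-horizontal unit vectors is bounded, which gives both estimates.
\end{proof}

\subsection{Lipschitz Maps from Bounded Cocycles}

The next lemma is a special case of the shadowing principle of \cite{Ma2019}, which develops the rounding argument of \cite{ChDoMaWe2018}. We include its short proof. The cellular cochain of integrals of a form $\alpha$ is denoted by $[\alpha]$.

\begin{lemma}\label{lem:shadow}
For every $K$ there is $C$ with the following property. Let $X$ be a complex of dimension at most $d$, whose cells are boxes with sides in $[1,2]$, and let $X_0$ be a subcomplex. Let $f:X\to Y$ be a Lipschitz map that is $K$-Lipschitz on the cells of $X_0$. Suppose that
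\[ [f^*\Omega_i]=\zeta_i+\delta b_i,\qquad|\zeta_i|\le K,\qquad b_i|_{X_0}=0, \]
for some real cochains $\zeta_i$ and $b_i$. Then $f$ is homotopic, relative to $X_0$, to a map $g$ that is $C$-Lipschitz on each cell, and satisfies $[g^*\Omega_i]=\zeta_i+\delta b_i'$ with $|b_i'|\le C$.
\end{lemma}
\begin{proof}
First consider a map $u$ from a $j$-cell to $Y$, with a bounded Lipschitz constant on the boundary, and with bounded integrals of the forms $\Omega_i$ of degree $j$. We claim that $u$ is homotopic, relative to the boundary, to a map with a bounded Lipschitz constant.

By the Arzel\`a--Ascoli theorem, the possible boundary maps lie in finitely many small uniform balls. A short geodesic homotopy, followed by one of finitely many fixed fillings, therefore gives a uniformly Lipschitz filling $u_0$, which we take to be constant on a central subcube. The maps $u$ and $u_0$ differ by an element of $\pi_j(Y)$ with bounded image under \eqref{eq:periods}. There are finitely many such elements, and inserting a fixed representative in the subcube proves the claim.

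We now deform $f$ by Lipschitz homotopies relative to $X_0$. By Stokes' theorem, the identity $[f^*\Omega_i]=\zeta_i+\delta b_i$ persists if we add to $b_i(\sigma)$, with the appropriate sign, the integral of $\Omega_i$ over the track of $\sigma$.

Suppose that $f$ has a bounded Lipschitz constant on the cells of dimension less than $j$. Collect the $b_i$ with $\deg\Omega_i=j$ into an $\RR^{r_j}$-valued cochain $b$. On each $(j-1)$-cell $\sigma$ outside $X_0$, choose a homotopy from $f|_\sigma$ to itself, relative to $\partial\sigma$, that differs from the stationary one by an element of $\pi_j(Y)$. Since the image of \eqref{eq:periods} is a full lattice, the element can be chosen to make the new $b(\sigma)$ bounded. Extend this homotopy to $X$.

The map is unchanged on the $(j-1)$-skeleton, and its integrals over the $j$-cells are now bounded. Apply the claim to each $j$-cell outside $X_0$, and extend the homotopy again. This completes the inductive step. Later steps return to the same map on the $j$-skeleton, so they do not alter the cochains $[f^*\Omega_i]$ of degree $j$.
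\end{proof}

\subsection{The Charge Distribution of a Connection}

Consider the instanton case. Then $Y$ is $3$-connected, and $\pi_4(Y)=\ZZ$. There is one generator $\Omega$ of degree $4$, which we normalize to give the charge, and the other generators have degree at least $6$. Let $q(A)$ be the cochain on the grid obtained by integrating
\begin{equation}\label{eq:density}
\frac{\langle F\wedge F\rangle}{8\pi^2}=\frac{\langle F_{12},F_{34}\rangle+\langle F_{13},F_{42}\rangle+\langle F_{14},F_{23}\rangle}{4\pi^2}\,d^4x.
\end{equation}
If $\|F_A\|\le1$, then $|q(A)(e)|\le\varrho\operatorname{vol}(e)$ for every cube $e$.

\begin{definition}
Two $4$-cochains on the grid are \textbf{$K$-close} if their difference is $\delta b$, for a real cochain $b$ with $|b|\le K$.
\end{definition}

By the Chern--Simons formula, two connections with bounded curvature and bounded distance have $C$-close charge distributions. The converse holds up to gauge equivalence.

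\begin{proposition}\label{prop:close}
For every $K$ there is $C$ with the following property. If $A_0\in\cX_K(P_0)$ and $A_1\in\cX_K(P_1)$, and $q(A_0)$ and $q(A_1)$ are $K$-close, then there is an isomorphism $P_0\cong P_1$ under which $\|A_0-A_1\|\le C$.
\end{proposition}
\begin{proof}
Let $f_0,f_1:T\to Y$ be the maps given by Lemma~\ref{lem:classify}. Then $[f_1^*\Omega]-[f_0^*\Omega]=\delta\beta$, with $\beta$ bounded. In particular, the total charges agree, so there is a smooth homotopy $f$ from $f_0$ to $f_1$. For a $3$-cell $\sigma$, let $\gamma(\sigma)$ be the integral of $f^*\Omega$ over $\sigma\times[0,1]$, oriented so that $\delta\gamma=\delta\beta$. We have
\[ \gamma-\beta=\delta a+\sum_{\mu=1}^4t_\mu u_\mu, \]
where the $u_\mu$ are cocycles dual to the coordinate circles, with entries $0$ and $\pm1$.

We may change $\gamma$ by any integer cocycle, by inserting elements of $\pi_4(Y)$ in the cells $\sigma\times[0,1]$. Indeed, the cocycle condition is the only obstruction to extending the altered map over the $5$-cells. We may thus assume that $0\le t_\mu\le1$.

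Let $b$ be the cochain on $T\times[0,1]$ that vanishes on both ends, and equals $a(\tau)$ on $\tau\times[0,1]$ for each $2$-cell $\tau$. With the appropriate orientations, $[f^*\Omega]-\delta b$ equals $\beta+\sum t_\mu u_\mu$ on the cells $\sigma\times[0,1]$. It is therefore bounded, and the other generators vanish in dimension five.

Lemma~\ref{lem:shadow} gives a uniformly Lipschitz homotopy from $f_0$ to $f_1$, which we smooth relative to its ends. The pull-back of $\omega$ has bounded curvature on $T\times[0,1]$. Parallel transport along the interval identifies $P_0$ with $P_1$, so that $\phi_{A_0}^*\omega$ and $\phi_{A_1}^*\omega$ are at a bounded distance. The result follows from Lemma~\ref{lem:classify}.
\end{proof}

\section{Discrete Connections}\label{sec:discrete}

We now show that the passage between discrete and continuous connections changes the curvature bound only at second order. In this section, $\eps$ is sufficiently small, and the constants depend only on $n$, $G$ and the norm.

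We will take weighted means of nearby elements of $G\subset U(N)$, by forming the linear mean and projecting to the nearest point of $G$. This commutes with left and right translations, so it applies to nearby isomorphisms between fibers of principal bundles.

\paragraph{Continuous Connections from Discrete Connections.}
Choose a smooth, compactly supported $\psi\ge0$ with $\sum_m\psi(t-m)=1$, and put $\chi(t)=\int_t^{t+1}\psi$. Then $\sum_m\chi(t-m)=1$, and
\begin{equation}\label{eq:spline}
\frac{d}{dt}\sum_m\chi(t-m)\,a_m=\sum_m\psi(t-m)\,(a_{m+1}-a_m).
\end{equation}

\begin{proposition}\label{prop:interp}
Each $U\in\cU_\eps$ determines a smooth bundle $P_U$ over $T_L$, framed over $\Gamma$, and a smooth connection $A_U$ with $\|F_{A_U}\|\le\eps+C\eps^2$. The holonomy of $A_U$ along each edge is within $C\eps$ of $U$. The construction is continuous in $U$, and gauge equivariant.
\end{proposition}
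\begin{proof}
We make the directions continuous one at a time. At stage $j$, we have a bundle over $\RR^j\times\ZZ^{n-j}$, a connection along $\RR^j$, and isomorphisms, called links, between neighboring copies of $\RR^j$.

Use the links in direction $j+1$ to identify all the layers $x_{j+1}=m$. This gives a single bundle over $\RR^j\times\ZZ^{n-j-1}$, with a sequence of connections $A_m$ and links $U_m$. Take its product with the line $t=x_{j+1}$. Give the product the connection $\sum\chi(t-m)A_m$, with no $dt$ component, and give it the means of the $U_m$, with weights $\chi(t-m)$, as links. Each step is natural, so the result is equivariant and descends to the torus.

Near a given point, the construction involves only a block of bounded size. In an axial gauge on this block, the edge variables are $\exp a_e$, with $|a_e|\le C\eps$. All the data are smooth functions of $(a_e)$, and are trivial when $a=0$. This shows that the means are defined, and it gives the estimate for the holonomies.

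It also shows that the curvature agrees, up to $O(\eps^2)$, with the curvature obtained from $a$ by the same construction for the additive group $\mathfrak g$. In that case, by \eqref{eq:spline}, each step replaces every component of the curvature by a convex combination of its previous values. The initial values are the sums of $a$ around the squares, which have norm at most $\eps+O(\eps^2)$.
\end{proof}

The bundles $P_U$ assemble into a bundle over $\cB_\eps\times T_L$, and $c$ is defined to be its classifying map. The charge of $U$ is the charge of $P_U$.

\paragraph{Discrete Connections from Continuous Connections.}
Given a connection $A$ on a bundle $P$ over $T_L$, let $U(A)$ be the discrete connection formed by its parallel transports along the edges.

\begin{proposition}\label{prop:sample}
\leavevmode
\begin{enumerate}
\item If $\|F_A\|\le\eps$, then $U(A)$ is $(\eps+C\eps^2)$-admissible, and there is a natural isomorphism $P\cong P_{U(A)}$.
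\item If $U\in\cU_\eps$, then there is a natural path from $U$ to $U(A_U)$ in $\cU_{\eps+C\eps^2}$.
\end{enumerate}
Both constructions are continuous in families.
\end{proposition}
\begin{proof}
In a radial gauge, we have $A=O(\eps)$, so the logarithm of the holonomy around a square is $\int F+O(\eps^2)$. This proves admissibility.

The fibers of $P$ and $P_{U(A)}$ over a lattice point $v$ are identified. Radial parallel transport in the two bundles extends this to an isomorphism near $v$. The isomorphisms for neighboring lattice points differ by $O(\eps)$, since both curvatures are $O(\eps)$, and the edge holonomies agree up to $O(\eps)$. Their mean, weighted by a partition of unity, is the required isomorphism.

For (2), join the corresponding edge variables by short geodesics. In an axial gauge, the logarithm of the product around a square is affine along this path, up to $O(\eps^2)$.
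\end{proof}

By (1), every connection that has the holonomies $U$ and sufficiently small curvature lives on a bundle isomorphic to $P_U$. The charge is thus independent of the method of interpolation.

\section{Combining Connections}\label{sec:combine}

By \eqref{eq:convex}, a convex combination of connections can have much larger curvature than its constituents. We will instead use one constituent at a time on most of the torus, and mix them only along interfaces. We also pull back by a map that is nearly stationary along the interfaces, and stretches nothing by more than a factor close to $1$.

In one dimension, this is the device of moving a loop through a homotopy one point at a time, as in \cite{NaRo2013}. In higher dimensions, the interfaces have to be corrugated, in a manner reminiscent of the holonomic approximation of \cite{ElMi2002}.

Let $\Delta$ be a simplex with vertices $e_0,\dots,e_l$, and barycentric coordinates $\lambda_i$.

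\begin{lemma}\label{lem:maps}
For all $n$, $l$ and $\eta>0$, there is $\rho$ such that, for every $\Lambda\ge\rho$, there is a smooth family of maps
\[ \Psi_\lambda:T\rightarrow T\times\Delta,\qquad\Psi_\lambda(x)=(x+\xi_\lambda(x),\tau_\lambda(x)),\qquad\lambda\in\Delta, \]
where $\xi_\lambda$ is $\RR^n$-valued, with the following properties.
\begin{enumerate}
\item The map $\tau_\lambda$ takes values in the smallest face containing $\lambda$. If $\lambda$ is a vertex, then $\xi_\lambda=0$.
\item We have $|\xi_\lambda|\le\rho$ and $|\partial_\lambda\Psi|\le\rho$.
\item For each $(\lambda,x)$, there are $t_1,\dots,t_n\in[0,1]$ with $|\partial_\mu\Psi_\lambda(x)-(t_\mu\partial_\mu,0)|\le\eta$ for all $\mu$. All the $t_\mu$ are zero unless $\tau_\lambda(x)$ is a vertex.
\end{enumerate}
\end{lemma}
\begin{proof}
We first construct a family on the circle. Use the coordinates $p_i=\lambda_0+\dots+\lambda_{i-1}$, so that $\Delta=\{0\le p_1\le\dots\le p_l\le1\}$. Given $\delta\in(0,\frac12)$ and $R_0\le\Lambda$, choose $R\in[R_0,2R_0]$ with $\Lambda/R\in\ZZ$, and put
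\[ y_i=\frac{4p_i-2-\cos(2\pi x/R)}{\delta}. \]
Fix smooth functions $\beta,b:\RR\to[0,1]$ as follows. The function $\beta$ is nondecreasing, and equals $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$. The function $b$ equals $0$ on $[-1,1]$ and $1$ outside $(-2,2)$.

Let $\theta_\lambda(x)\in\Delta$ have the coordinates $\beta(y_i)$. Let $w_\lambda(x)=\prod_ib(y_i)$, denote its average over $x$ by $\bar w_\lambda$, and define
\[ \varphi_\lambda(x)=\frac1{\bar w_\lambda}\int_0^xw_\lambda. \]
The inequality $|y_i|<2$ holds on a fraction $O(\sqrt\delta)$ of the circle, uniformly in $p_i$. Hence $\bar w_\lambda\ge1-O(\sqrt\delta)$, and we choose $\delta$ so that $0\le\varphi_\lambda'\le1+\eta/2$. The function $\varphi_\lambda(x)-x$ has period $R$.

Each of the equations $p_1=0$, $p_i=p_{i+1}$ and $p_l=1$ passes from $\lambda$ to $\theta_\lambda(x)$, so faces are preserved. If $\lambda$ is a vertex, then $w_\lambda=1$ and $\varphi_\lambda(x)=x$. If $\theta_\lambda(x)$ is not a vertex, then some $|y_i|<1$, so $\varphi_\lambda'(x)=0$. Finally, $|\theta_\lambda'|\le C/\delta R_0$, while $\varphi_\lambda(x)-x$ and the derivatives of $\varphi$ and $\theta$ in $\lambda$ are bounded in terms of $\delta$ and $R_0$.

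We now use induction on $n$, starting from $\tau_\lambda=\lambda$ when $n=0$. Given the family $\Psi^{n-1}$, with the constant $\rho_{n-1}$, define
\[ \Psi^n_\lambda(x_1,x')=\bigl(\varphi_\lambda(x_1),\,\Psi^{n-1}_{\theta_\lambda(x_1)}(x')\bigr). \]
Choose $R_0$ so large that $\rho_{n-1}|\theta_\lambda'|\le\eta/2$. Properties (1) and (2) are immediate. The estimate in (3) holds with $t_1=\min(\varphi_\lambda',1)$, and with $t_2,\dots,t_n$ inherited from $\Psi^{n-1}$. If $\tau$ is not a vertex, then $t_2=\dots=t_n=0$. Moreover, $\theta_\lambda(x_1)$ is then not a vertex, by property (1) for $\Psi^{n-1}$, so $t_1=0$ as well.
\end{proof}

\begin{proposition}\label{prop:combine}
Given $n$, $l$, $K$ and $\eta>0$, the following holds for all sufficiently large $\Lambda$. To each $\lambda\in\Delta$, and connections $B_0,\dots,B_l$ on $P$, one can continuously assign a connection $\mathcal M(\lambda;B_0,\dots,B_l)$ on $P$, with these properties.
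\begin{enumerate}
\item It does not depend on $B_i$ if $\lambda_i=0$, and it equals $B_i$ if $\lambda=e_i$.
\item Suppose that the $B_i$ with $\lambda_i>0$ lie in $\cX_\kappa(P)$, where $\kappa\le2$, and are within distance $K$ of each other. Then it lies in $\cX_{\kappa+\eta}(P)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider the connection $\mathbb A=\sum\tau_iB_i$ on $P\times\Delta\to T\times\Delta$. Apply Lemma~\ref{lem:maps} with a small number $\eta_1$ in place of $\eta$, and let $\mathcal M=\Psi_\lambda^*\mathbb A$. We identify the pulled-back bundle with $P$ by parallel transport for $\mathbb A$ along the segments from $(x,\lambda)$ to $\Psi_\lambda(x)$. Everything takes place over the smallest face containing $\lambda$, which proves (1).

Over this face, the curvature of $\mathbb A$ is the sum of \eqref{eq:convex} and $\sum d\tau_i\wedge(B_i-B_{i_0})$, where $e_{i_0}$ is any vertex of the face. All of its components are therefore bounded by a constant $C_K$. By property (3) of the lemma,
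\[ |(F_{\mathcal M})_{\mu\nu}(x)|\le t_\mu t_\nu\,|(F_{\mathbb A})_{\mu\nu}(\Psi_\lambda(x))|+C_K'\eta_1. \]
The first term vanishes unless $\tau_\lambda(x)$ is a vertex, and in that case it is at most $\kappa$. It remains to take $\eta_1=\min(1,\eta/C_K')$.
\end{proof}

\begin{remark}\label{rem:glue}
The construction also glues connections in space. Lift $\Psi$ to $\RR^n$, and let $\lambda$ depend smoothly on $x$, with $|d\lambda|\le\eta_1/\rho$. By property (2) of the lemma, the map $x\mapsto\Psi_{\lambda(x)}(x)$ satisfies property (3) with $2\eta_1$, so the same curvature estimate applies. The result equals $B_i$ on any open set where $\lambda=e_i$, and its value at $x$ involves the connections only within distance $\rho$ of $x$.
\end{remark}

\section{Connections with Prescribed Charge}\label{sec:charge}

In this section, we consider the instanton case. We show that the pointwise bound $\varrho$ is essentially the only restriction on the charge distribution. The building block is a cube of constant abelian curvature, enclosed in a wall whose thickness does not depend on the size of the cube. We write
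\[ \omega_1=dx^{12}+dx^{34},\qquad\omega_2=dx^{13}+dx^{42},\qquad\omega_3=dx^{14}+dx^{23}. \]

\begin{lemma}\label{lem:brick}
For every $\eta\in(0,1)$, there is a connection on a cube of some side $\ell$ that is trivial near the boundary, satisfies $\|F\|\le1+\eta$, and has charge $Q_1>\varrho\,\ell^4$.
\end{lemma}
\begin{proof}
The maximum that defines $\varrho$ is attained at an element $X_0$ of the Lie algebra $\mathfrak t$ of a maximal torus. The elements $X\in\mathfrak t$ that satisfy $\exp(a^2X)=1$ for some $a>0$ are dense. Choose one with $|X|\le1+\eta/2$ and $\langle X,X\rangle>\langle X_0,X_0\rangle$. On $\RR^4/a\ZZ^4$, there is a connection with constant curvature $X(\omega_1+\omega_2+\omega_3)$. By \eqref{eq:density}, its charge $Q_0$ exceeds $\varrho a^4$.

Since $G$ is $2$-connected, the bundle can be trivialized near the boundary of the fundamental cube, that is, near the $3$-skeleton of this torus. Let $K$ bound the connection form on the skeleton, and lift everything to $\RR^4$.

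Given an integer $m$, choose a smooth function $h:\RR\to[0,ma]$ with $0\le h'\le1$, which equals $0$ on $(-\infty,-1]$ and $ma$ on $[ma+1,\infty)$. Let $B_1$ be the pull-back of the connection by $x\mapsto(h(x_1),\dots,h(x_4))$. Then $\|F_{B_1}\|\le1+\eta/2$. The complement of the cube $W=[-1,ma+1]^4$ is mapped to the lifted $3$-skeleton. There, the bundle is trivialized, and $B_1$ is within distance $K$ of the trivial connection $B_0$.

Glue $B_1$ to $B_0$ by Remark~\ref{rem:glue}, with a loss of at most $\eta/2$. We take $\lambda=e_1$ within distance $2\rho$ of $W$, and $\lambda=e_0$ beyond some distance $w$. Neither $K$, $\rho$ nor $w$ depends on $m$. The resulting connection has $\|F\|\le1+\eta$, and it is trivial near the boundary of a cube of side $\ell=ma+2w+4$.

Its charge depends only on the bundle and the outer trivialization. Each of the $m^4$ period cubes contributes $Q_0$, so the charge is $m^4Q_0$. This exceeds $\varrho\,\ell^4$ when $m$ is large.
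\end{proof}

\begin{proposition}\label{prop:realize}
For every $\eta\in(0,1)$ there is $C$ such that the following holds for all sufficiently large $\Lambda$. Let $z$ be a $4$-cochain on the grid whose total is an integer, and suppose that $|z(e)|\le\varrho\operatorname{vol}(e)$ for all $e$. Then there is a bundle with a connection $B$, such that $\|F_B\|\le1+\eta$ and $q(B)$ is $C$-close to $z$.
\end{proposition}
\begin{proof}
Fix a connection of charge $1$ on a cube, trivial near the boundary, and dilate it until $\|F\|\le1$. Reflection in a coordinate hyperplane reverses the charge of this block, and of the block in Lemma~\ref{lem:brick}, without changing $\|F\|$.

Consider a box of volume $V$ whose sides are at least $R$. Reserve a slab of fixed thickness for up to $Q_1$ blocks of unit charge, and pack the rest with cubes of side $\ell$. Since $Q_1>\varrho\,\ell^4$, we can fix $R$ so large that every integer of absolute value at most $\varrho V+8$ is the charge of such an arrangement. The connection is extended trivially outside the blocks.

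Now divide $T$ into boxes $W_\alpha$ whose sides consist of between $R$ and $2R$ grid steps. Choose any integers $Q_\alpha$ with the same total as $z$. The function $Q_\alpha-z(W_\alpha)$ is the divergence of a real flow on the adjacency graph of the boxes. Subtract the integer part of the flow on each edge, and change the $Q_\alpha$ accordingly. The flow is then bounded by $1$, and so $|Q_\alpha-z(W_\alpha)|\le8$.

Place the charge $Q_\alpha$ in $W_\alpha$ as above, and call the resulting connection $B$. Route the flow between each pair of adjacent boxes through one $3$-cell of their common face. After its coboundary is subtracted, $q(B)-z$ is bounded, and has sum zero in each box. It is therefore the coboundary of a cochain that is supported inside the boxes, and is bounded in terms of $R$.
\end{proof}

\section{Deformations with Bounded Curvature}

We can now prove Theorem~\ref{thm:cont}. Let $A_s\in\cX_1(P)$ be a family parametrized by $s\in S^j$, and let $D=D^{j+1}$. The first step applies to all $n$ and $G$.

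\begin{proposition}\label{prop:fill}
There is a continuous family $\tilde A_s\in\cX_C(P)$, for $s\in D$, such that $\|\tilde A_s-A_s\|\le C$ for $s\in S^j$. In the instanton case, each $q(\tilde A_s)$ is $C$-close to a convex combination of two of the cochains $q(A_{s'})$. The constant $C$ depends only on $n$, $k$, $G$ and the norm.
\end{proposition}
\begin{proof}
Take the maps $\phi_{A_s}$ of Lemma~\ref{lem:classify}, and approximate them by a family $\phi_s$ that is smooth in $s$. Since $E$ is highly connected, the family extends to a smooth equivariant map $D\times P\to E$. Let $f:D\times T\to Y$ be the induced map. For $s\in S^j$, the maps $f_s$ are uniformly Lipschitz, and $\phi_s^*\omega$ is at a bounded distance from $A_s$.

Fix $s_0\in S^j$, and a smooth function $h:[0,1]\to[0,1]$ that vanishes near $0$, with $h(1)=1$. For $s=rs'$ with $s'\in S^j$, define closed forms on $T$ by
\[ z_{i,s}=h(r)\,f_{s'}^*\Omega_i+(1-h(r))\,f_{s_0}^*\Omega_i. \]
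These are uniformly bounded, and cohomologous to $f_s^*\Omega_i$. By Hodge theory, $z_{i,s}-f_s^*\Omega_i$ has a primitive $\alpha_{i,s}$ that depends smoothly on $s$, and vanishes for $s\in S^j$. Regard $\alpha_i$ as a form on $D\times T$. The closed form $f^*\Omega_i+d\alpha_i$ then restricts to $z_{i,s}$ on each slice $\{s\}\times T$.

Parametrize $D$ by the cube $[0,m]^{j+1}$, through a fixed bi-Lipschitz homeomorphism composed with a dilation. Let $X$ be the product of its unit subdivision with the grid, and let $X_0$ be the part over the boundary. If $m$ is sufficiently large, then all components in the parameter directions, both of $df$ and of $f^*\Omega_i+d\alpha_i$, are at most $1$. The hypotheses of Lemma~\ref{lem:shadow} therefore hold with $\zeta_i=[f^*\Omega_i+d\alpha_i]$ and $b_i=-[\alpha_i]$. The number $m$ depends on the family, but the constant in that lemma does not depend on $m$.

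Let $g$ be the resulting map, and mollify it in the $T$-directions at a very small scale. This multiplies its Lipschitz constant by a bounded factor, moves it by a uniformly Lipschitz homotopy, and changes its boundary values arbitrarily little in $C^1$. By homotopy lifting and smoothing, $g$ is covered by a continuous family of smooth equivariant maps $\tilde\phi_s:P\to E$, which are $C^1$-close to $\phi_s$ for $s\in S^j$. The connections $\tilde A_s=\tilde\phi_s^*\omega$ have bounded curvature, and they are at a bounded distance from $A_s$ on the boundary.

Now consider the instanton case. If $s$ is a vertex of the subdivided cube, we restrict the conclusion of Lemma~\ref{lem:shadow} to $\{s\}\times T$, and find that $q(\tilde A_s)$ is $C$-close to $[z_s]$. Any other $s$ lies at a bounded distance from a vertex, and $g$ is uniformly Lipschitz in the parameter. Stokes' theorem therefore gives the same conclusion, with the cochain $[z]$ of that vertex. Finally, $[f_{s'}^*\Omega]$ is $C$-close to $q(A_{s'})$ for every $s'\in S^j$.
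\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
For arbitrary $n$ and $G$, join $A_s$ to $\tilde A_s$ linearly in a collar of the disk. The curvature remains bounded, by \eqref{eq:convex}.

In the instanton case, a convex combination of the cochains $q(A_{s'})$ satisfies the hypotheses of Proposition~\ref{prop:realize}. We apply that proposition with $\eta/2$, followed by Proposition~\ref{prop:close}. This gives a constant $K$, depending on $\eta$ and $k$ but not on $\Lambda$, such that every $\tilde A_s$ is within distance $K$ of an element of $\cX_{1+\eta/2}(P)$. Enlarging $K$, we may assume that $\|\tilde A_s-A_s\|\le K$ on $S^j$.

Choose a fine triangulation of $D$, and cover $D$ by the open stars of the vertices of its barycentric subdivision. These fall into $j+2$ classes, according to the dimension of the corresponding simplex, and stars in the same class are disjoint. If the triangulation is fine enough, each star carries a fixed connection in $\cX_{1+\eta/2}(P)$ that is within distance $K+1$ of $\tilde A_s$ throughout the star. For $1\le i\le j+2$, let $B_i(s)$ be the connection attached to the star of class $i$ that contains $s$, if there is one. Let $B_0(s)=A_{s/|s|}$, on a neighborhood of the boundary in which this is within distance $K+1$ of $\tilde A_s$.

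Take a partition of unity $\lambda_0(s),\dots,\lambda_{j+2}(s)$ such that the support of $\lambda_i$ lies in the domain of $B_i$, and $\lambda_0=1$ on $S^j$. The connections that have positive weight at $s$ are within distance $2K+2$ of each other. For all sufficiently large $\Lambda$, Proposition~\ref{prop:combine} shows that
\[ s\mapsto\mathcal M\bigl(\lambda(s);B_0(s),\dots,B_{j+2}(s)\bigr) \]
is a well-defined continuous map $D\to\cX_{1+\eta}(P)$. It equals $A_s$ on the boundary.
\end{proof}

\section{Applications}

We return to discrete connections, and prove the two theorems about them that were stated in the introduction.

\subsection{Homotopy Groups of the Space of Discrete Connections}

A map from a space $S$ to $\cB_\eps$ classifies a family of admissible discrete connections. Such a family consists of a principal bundle over $S$ for each lattice point, and an isomorphism for each edge. The constructions of \S\ref{sec:discrete} apply to families, since they are natural. Note also that a dilation converts the bound $\|F\|\le\eps$ on $T_L$ into the bound $\|F\|\le1$ on $T_\Lambda$, with $\Lambda=L\sqrt\eps$.

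\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Theorem~\ref{thm:cont} with $\eta/2$, and choose $\eps_0$ so small that the errors of order $\eps^2$ in \S\ref{sec:discrete} are absorbed by the remaining margin.

For (2), the condition is necessary because $c$ is defined on $\cB_{\eps'}$. Conversely, suppose that the composition with $c$ is null-homotopic. The interpolated bundle over $S^j\times T_L$ is then isomorphic to $S^j\times P$, by an isomorphism that we may take to be smooth on each copy of $T_L$. The connections $A_U$ form a map $S^j\to\cX_{\eps+C\eps^2}(P)$, which extends over the disk by Theorem~\ref{thm:cont}. Taking holonomies along the edges gives a map $D^{j+1}\to\cB_{\eps'}$. By Proposition~\ref{prop:sample}(2), its boundary is homotopic in $\cB_{\eps'}$ to the given map.

Statement (1) is the case $j=0$. Indeed, $G^\Gamma$ is connected, so $\cU_{\eps'}$ and $\cB_{\eps'}$ have the same path components.

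For (3), a class in $\pi_j(\Map(T_L,BG),c(U))$ is represented by a based family $g_s$, $s\in S^{j-1}$, of smooth gauge transformations of $P_U$. The connections $g_s\cdot A_U$ all satisfy the same curvature bound, so they extend over $D^j$ by Theorem~\ref{thm:cont}. Use $g_s$ to collapse the boundary of the disk. We obtain a family of bundles with connection over $S^j$, which represents the given class and equals $(P_U,A_U)$ at the base point. Its edge holonomies define an element of $\pi_j(\cB_{\eps'},U(A_U))$. By Proposition~\ref{prop:sample}(1), it follows that $c$ is surjective on $\pi_j$ at the base point $U(A_U)$. By Proposition~\ref{prop:sample}(2), the same holds at $U$.

For (4), the upper bound follows from \eqref{eq:density} and Proposition~\ref{prop:interp}. For existence, put $\Lambda=L\sqrt{(1-\eta/2)\eps}$, so that $|Q|\le\varrho\Lambda^4$. Apply Proposition~\ref{prop:realize}, with $\eta/4$, to the constant cochain with total $Q$. After dilation, the edge holonomies are $\eps$-admissible, and they have charge $Q$ by Proposition~\ref{prop:sample}(1).

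The arguments for (2) and (3) apply to arbitrary $n$ and $G$, with the constant from the last statement of Theorem~\ref{thm:cont}.
\end{proof}

\begin{corollary}\label{cor:groups}
Suppose that, in the instanton case, the hypotheses of Theorem~\ref{thm:main} hold for both $\eps$ and $\eps/(1+\eta)$, and let $U\in\cU_{\eps/(1+\eta)}$. For $1\le j\le k$, the map $c$ induces an isomorphism
\[ \operatorname{im}\bigl(\pi_j(\cB_\eps,U)\rightarrow\pi_j(\cB_{(1+\eta)\eps},U)\bigr)\;\cong\;\pi_j\bigl(\Map(T_L,BG),c(U)\bigr). \]
\end{corollary}
\begin{proof}
It is injective by statement (2) for $\eps$, and surjective by statement (3) for $\eps/(1+\eta)$.
\end{proof}

\subsection{Geometric Phases}

Consider a line bundle with a flat connection over $\cB_{\eps'}$, such as the one that measures a global anomaly. By Theorem~\ref{thm:main}(2) with $k=1$, two based loops in $\cB_\eps$ that have the same image in $\pi_1(\Map(T_L,BG))$ are homotopic in $\cB_{\eps'}$. Their geometric phases are therefore equal, so the discretization contributes no additional loops on which such a phase could depend.

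Similarly, a locally constant function on $\cU_{\eps'}$ restricts to a function of the charge on $\cU_\eps$. Two fermion measures on $\cU_{\eps'}$ with the same current therefore differ on $\cU_\eps$ by a single phase for each charge.

\subsection{A Disconnected Sector}

Let $G=\SU(2)$, so that $\langle X,X\rangle=2|X|^2$ and $\varrho=3/2\pi^2$. Put $\Lambda^2=2\pi m$, and let $P$ be the bundle over $T_\Lambda$ with charge $\varrho\Lambda^4=6m^2$. For each choice of signs $s_2$ and $s_3$, it carries an abelian connection with curvature
\begin{equation}\label{eq:crystal}
\operatorname{diag}(i,-i)\,(\omega_1+s_2\omega_2+s_3\omega_3).
\end{equation}
These four connections are distinguished by the signs of the gauge-invariant integrals
\[ I_2(A)=\int\langle F_{12},F_{13}\rangle,\qquad I_3(A)=\int\langle F_{12},F_{14}\rangle. \]

\begin{lemma}\label{lem:rigid}
There is $\eta_m>0$ such that neither $I_2$ nor $I_3$ vanishes on $\cX_{1+2\eta_m}(P)$.
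\end{lemma}
\begin{proof}
Otherwise, there are connections $A_\nu$ with $\limsup\|F_{A_\nu}\|\le1$, on which one of the two integrals vanishes. By the compactness theorem of \cite{Uh1982}, a subsequence converges weakly in $W^{1,p}$, $p>4$, after gauge transformations. The limit $A$ is a connection on $P$ with $\|F_A\|\le1$.

The charge of $P$ forces the density \eqref{eq:density} to equal $\varrho$ almost everywhere. Hence
\[ F_A=n_1\omega_1+n_2\omega_2+n_3\omega_3,\qquad|n_1|=|n_2|=|n_3|=1. \]
The $L^2$ norms of the curvatures therefore converge, so the curvatures converge strongly in $L^2$, and one of $I_2(A)$ and $I_3(A)$ is zero. Since $A$ is self-dual, it is smooth in a suitable gauge.

The Weitzenb\"ock formula for a Yang--Mills field on a flat manifold (see \cite{BoLa1981}) gives $\nabla^*\nabla n_1=\pm4[n_2,n_3]$, together with its cyclic permutations. Pairing these equations with the $n_i$, whose lengths are constant, we obtain
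\begin{equation}\label{eq:gradient}
|\nabla n_i|^2\le C\,|\det(n_1,n_2,n_3)|.
\end{equation}

Let $W=n_1^\perp$, which is an oriented plane bundle in $\ad P$. The Euler class of $W\oplus W$ is $e(W)^2=p_1(\ad P)$, which is nonzero because the charge is nonzero. The projections of $n_2$ and $n_3$ to $W$ therefore have a common zero. At that point, $n_2=s_2n_1$ and $n_3=s_3n_1$ for some signs $s_2$ and $s_3$. Put
\[ u=|n_2-s_2n_1|^2+|n_3-s_3n_1|^2. \]
Subtracting multiples of $n_1$ from the other two columns shows that $|\det(n_1,n_2,n_3)|\le Cu$. By \eqref{eq:gradient}, $|du|\le Cu$. Since $u$ has a zero, Gr\"onwall's inequality shows that it vanishes identically. Thus $I_2(A)=2s_2\Lambda^4$ and $I_3(A)=2s_3\Lambda^4$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Put $\theta=2\pi m/L^2$, so that $\theta<\eps<(1+\eta_m)\theta$. For large $L$, we have $\eps+C\eps^2\le(1+2\eta_m)\theta$. If $U\in\cU_\eps$ has charge $6m^2$, then $A_U$ becomes an element of $\cX_{1+2\eta_m}(P)$ after dilation. By Lemma~\ref{lem:rigid}, the signs of $I_2(A_U)$ and $I_3(A_U)$ are locally constant functions of $U$.

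Now dilate the four connections \eqref{eq:crystal} to $T_L$, and take their edge holonomies. The product around each square is $\exp(\pm\theta\operatorname{diag}(i,-i))$, so we obtain four elements of $\cU_\eps$ with charge $6m^2$. Their interpolations are abelian, and reproduce the constant curvatures up to $O(\eps^2)$. All four pairs of signs therefore occur.
\end{proof}

\section{Conclusions and Future Work}

We have shown that admissible discrete connections in four dimensions have the components and the homotopy groups of the continuous theory, once the curvature threshold is relaxed by a factor that tends to $1$. Additional components do exist, but they merge under this relaxation.

Several questions remain open. The components in Theorem~\ref{thm:example} have the largest charge that the threshold allows, and we do not know whether the sector of charge zero is connected with no relaxation at all. We have also not estimated how $\Lambda_0$ depends on $\eta$.

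In higher dimensions, we obtain only a constant factor. The construction of \S\ref{sec:combine} applies in every dimension, so what is missing is an analogue of Proposition~\ref{prop:realize}. Characteristic forms of intermediate degree carry fluxes that cannot be enclosed in separate boxes, and it would be interesting to know whether they can create barriers whose height is proportional to the threshold.

\end{document}
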